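\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}

\title{Factorial points of simply laced Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a Bruhat interval $[x,w]$ in a Weyl group of type $A$, $D$ or $E$ we attach a graph whose vertices are roots. We prove that the Schubert variety $X_w$ is factorial at the point $v$ if and only if none of the graphs with $v\le x\le w$ is a grid. This extends to all simply laced types, and to every point, the characterization of factorial Schubert varieties by forbidden patterns due to Bousquet-M\'elou and Butler.

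More generally, along each component of the non-Cartier locus of any Weil divisor, the generic singularity is a cone over a Segre product $\PP^m\times Y$. In type $A$ this gives a new proof of a recent theorem of Dou. In type $D$, we show that a Schubert variety may be factorial at the generic points of its singular locus without being factorial.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a finite simply laced root system, with $(\beta,\beta)=2$ for all roots, and let $W$ be its Weyl group. Given $x\le w$ in Bruhat order, let $\Gamma(x,w)$ be the graph with vertex set
\[
\Phi(x,w)=\{\beta\in\Phi^+ : x<s_\beta x\le w\}
\]
and with the following edges. Distinct vertices with $(\beta,\gamma)\ge0$ are joined if both $s_\beta s_\gamma x\le w$ and $s_\gamma s_\beta x\le w$. Vertices with $(\beta,\gamma)=-1$ are joined if at least one of these inequalities holds.

We call $\Gamma(x,w)$ a \emph{grid} if there are sets of vectors $I$ and $J$, each with at least two elements, such that
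\begin{itemize}
\item $\Phi(x,w)=I+J=\{a+b: a\in I,\ b\in J\}$, and
\item $a+b$ is not joined to $a'+b'$ when $a\ne a'$ and $b\neq b'$.
\end{itemize}
For example, take $x=s_2$ and $w=s_2s_1s_3s_2=3412$ in $\mathcal S_4$. Then $\Gamma(x,w)$ is a $4$-cycle, and it is a grid with $I=\{0,\alpha_2\}$ and $J=\{\alpha_1,\alpha_3\}$.

Let $G$ be the complex adjoint group with root system $\Phi$, and let $X_w=\overline{BwB/B}$ be a Schubert variety in $G/B$. It is \emph{factorial at $v$} if its local ring at $vB$ is a unique factorization domain. Every point of $X_w$ is a $B$-translate of some $vB$ with $v\le w$. Let $c(v,w)$ be the number of coatoms of $[v,w]$. Define $d(v,w)$ from the Kazhdan--Lusztig $R$-polynomial by $R_{v,w}=q^{\ell}-d(v,w)q^{\ell-1}+\cdots$, where $\ell=\ell(w)-\ell(v)$. The difference $c(v,w)-d(v,w)$ is the coefficient of $q$ in the polynomial $P_{v,w}$ (see \cite{Dyer,BGL}).

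\begin{theorem}\label{thm:main}
For $v\le w$ in a simply laced Weyl group, the following are equivalent:
\begin{itemize}
\item[(1)] $c(v,w)=d(v,w)$;
\item[(2)] $X_w$ is factorial at $v$;
\item[(3)] there is no $x\in[v,w]$ for which $\Gamma(x,w)$ is a grid.
\end{itemize}
\end{theorem}

Our second theorem explains what a grid means geometrically. It involves the transversal slice $N(x,w)$ to the cell $BxB/B$ in $X_w$, which we realize in Section~\ref{sec:slices} inside a vector space.

\begin{theorem}\label{thm:segre}
For $x\le w$ in a simply laced Weyl group, the following are equivalent:
\begin{itemize}
\item[(a)] $X_x$ is an irreducible component of the non-Cartier locus of some Weil divisor on $X_w$;
\item[(b)] $\Gamma(x,w)$ is a grid;
\item[(c)] $N(x,w)$ is the affine cone over a Segre product $\PP^m\times Y$, where $m\ge1$ and $Y$ is a projective variety of positive dimension.
\end{itemize}
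In \textup{(c)}, one can take $Y$ either of Picard number one or a product of two projective spaces.
\end{theorem}

The model for Theorem~\ref{thm:main} is the theorem of Bousquet-M\'elou and Butler \cite{BB}, which settled a conjecture of Woo and Yong. It concerns $W=\mathcal S_n$ and $v=\mathrm{id}$. Put $\pi=w_0w$. Then (1) says that the Hasse diagram $G_\pi$ of the points $(i,\pi(i))$ is a forest. Condition (2) says that $X_w$ is factorial everywhere, that is, the linear map $L_\pi$ of \cite{BB} is onto \cite[Prop.~2]{WY1}. The role of (3) is played by the avoidance of $1324$ and $21\bar354$.

That theorem has since been extended in two directions. Li, Rietsch and Yang \cite{LRY} proved (1)$\Leftrightarrow$(2) for $v=\mathrm{id}$ in simply laced types, and gave a matrix criterion for global factoriality in all types. Dou \cite{Dou} treated all points in type $A$. He showed that there the non-Cartier locus of any Weil divisor is a union of components of the singular locus. This proved the conjectures of Woo and Yong \cite{WY1,WY2} on the Gorenstein and factorial loci. He obtained the analogous statement for torsion classes in all types, and showed that it fails for the canonical class in type $D$.

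These results do not describe, outside type $A$, the configurations that obstruct factoriality. Abe and Billey asked for a description of the factorial locus by patterns in other types \cite[Question~13]{AB}. Our contribution is condition (3), together with Theorem~\ref{thm:segre}. The latter contains Dou's type $A$ theorem, since in type $A$ the factor $Y$ is forced to be a projective space.

\medskip\noindent{\bf Remark.}
Several tools are borrowed. Recording classes of degree two by weights on the Bruhat graph underlies the work of Dyer \cite{Dyer} and Patimo \cite{Pat}. The study of Schubert varieties through torus-stable curves and surfaces, and their limits under root subgroups, goes back to Carrell, Peterson and Kuttler \cite{CK}. Our induction on a descent is in the spirit of Deodhar \cite{Deo}.

\medskip
Section~\ref{sec:char} reduces both theorems to a statement on configurations of lines, Proposition~\ref{prop:key}. That statement is proved in Section~\ref{sec:decomp}. Section~\ref{sec:final} specializes the results to types $A$ and $D$ and lists some open questions.

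\section{Characterization of factorial points}\label{sec:char}

We show that a non-Cartier divisor produces a configuration of lines with no common point, and that a grid does too. We then state the structure theorem for such configurations and deduce Theorems~\ref{thm:main} and~\ref{thm:segre}.

\subsection{Slices and their graphs}\label{sec:slices}

Write $B=TU$, and let $B^-=TU^-$ be the opposite Borel subgroup. Let $\uu$ be the Lie algebra of $U$, and let $\g_\beta$ and $U_\beta$ be the root spaces and root subgroups. The character lattice of $T$ is the root lattice $Q$. Subgroups of $G$ act on $\g$ by the adjoint action. Put
\[
\Phi_x=\Phi^+\cap x\Phi^+,\qquad \n_x=\bigoplus_{\beta\in\Phi_x}\g_{-\beta},\qquad
N(x,w)=\{\xi\in\n_x:\exp(\xi)xB\in X_w\}.
\]
By \cite[Lemma~A.4]{KL}, the map
\begin{equation}\label{eq:chart}
(U\cap xU^-x^{-1})\times N(x,w)\longrightarrow X_w,\qquad (u,\xi)\mapsto u\exp(\xi)xB
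\end{equation}
is an open immersion. Schubert varieties are normal \cite{BK}. So $N(x,w)$ is a normal irreducible $T$-stable variety of dimension $\ell(w)-\ell(x)$. Its nonzero points lie in cells indexed by elements greater than $x$.

We call $\g_{-\beta}$ the \emph{axis} $\beta$. For $\beta\in\Phi_x$, it lies in $N(x,w)$ exactly when $\beta\in\Phi(x,w)$. The \emph{support} of a subset of $\g$ is the set of roots $\beta$ such that some element has a nonzero component in $\g_{-\beta}$.

\begin{lemma}\label{lem:edges}
For distinct $\beta,\gamma\in\Phi(x,w)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\beta$ and $\gamma$ are joined;
\item[(ii)] $X_w$ contains $U_{-\beta}U_{-\gamma}xB$ or $U_{-\gamma}U_{-\beta}xB$;
\item[(iii)] both axes lie in the closure of a two-dimensional $T$-orbit of $N(x,w)$.
\end{itemize}
The closure of any two-dimensional orbit is isomorphic to $\A^2$ and contains exactly two axes. If $\beta,\gamma,\beta+\gamma\in\Phi(x,w)$, then $N(x,w)$ contains the span of these three axes.
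\end{lemma}

\begin{proof}
The support of a two-dimensional orbit lies in a root system of type $A_1\times A_1$ or $A_2$. So its closure is a coordinate plane, or a surface $\xi_{\beta+\gamma}=c\,\xi_\beta\xi_\gamma$ in the span of three axes.

Let $G'$ be generated by $U_{\pm\beta}$ and $U_{\pm\gamma}$. The orbit $G'xB$ is the flag variety of $G'$. It meets $X_w$ in the union of those $(B\cap G')$-orbits whose $T$-fixed point is at most $w$.

If $(\beta,\gamma)\ge0$, the two root subgroups commute, and $U_{-\beta}U_{-\gamma}xB$ meets the dense orbit. Each of the three conditions then says that $G'xB\subset X_w$.

If $(\beta,\gamma)=-1$, then $xB$ is the closed orbit. The two sets in (ii) are dense in the two Schubert surfaces, whose top points are $s_\beta s_\gamma x$ and $s_\gamma s_\beta x$. Any other orbit as in (iii) lies in the dense orbit, which is that of $s_{\beta+\gamma}x$. The equivalence and the last assertion follow.
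\end{proof}

\begin{lemma}\label{lem:torus}
Let $Z\subset N(x,w)$ be closed, irreducible and $T$-stable.
\begin{itemize}
\item[(i)] The coordinate projection onto any face of the cone spanned by the support maps $Z$ into $Z$. In particular, the extreme axes lie in $Z$.
\item[(ii)] If the support lies in an affine hyperplane missing $0$, all its elements are extreme. If it is linearly independent, $Z$ is the span of its axes.
\item[(iii)] The axes contained in $Z$ induce a connected subgraph of $\Gamma(x,w)$.
\end{itemize}
\end{lemma}

\begin{proof}
The projection in (i) is a limit under a one-parameter subgroup. The first part of (ii) holds because roots lie on a sphere. For the second, a general point of $Z$ has a dense $T$-orbit in the span.

For (iii), divide $Z\setminus\{0\}$ by a regular dominant one-parameter subgroup. The result is a projective $T$-variety $\PP(Z)$ whose fixed points are the axes. Any two of them lie on a connected curve. By Borel's fixed point theorem, applied in the Chow variety, this curve degenerates to a connected $T$-stable curve through the same two points. Its components give edges, by Lemma~\ref{lem:edges}.
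\end{proof}

\subsection{From divisors to lines}

A \emph{web} on $\Gamma(x,w)$ is a family of affine lines $L_\beta\subset Q\otimes\Q$, one for each vertex, such that $L_\beta$ has direction $\beta$ and the lines of any edge or triangle have a common point. The web is \emph{trivial} if all its lines have a common point.

\begin{prop}\label{prop:web}
Suppose that $N=N(x,w)$ has dimension at least $2$ and that $N^\circ=N\setminus\{0\}$ carries a nontrivial line bundle $\LL$. Then $\Gamma(x,w)$ has a nontrivial web.
\end{prop}

\begin{proof}
A line bundle on a normal $T$-variety can be linearized \cite{KKLV}, and we fix a linearization of $\LL$. The weights of its eigensections over the punctured axis $\beta$ form a coset of $\Z\beta$ in $Q$. Let $L_\beta$ be the line through this coset.

Consider a closed $T$-stable subvariety of $N$ isomorphic to $\A^2$ or $\A^3$. Away from the origin, $\LL$ has a nowhere vanishing section on it. This section is unique up to a scalar, so it is an eigensection. Its weight lies on $L_\beta$ for each axis $\beta$ of the subvariety. By Lemma~\ref{lem:edges}, this deals with edges and with triangles of rank two. Three pairwise intersecting lines with independent directions are concurrent. Thus we have a web.

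Suppose that it is trivial. The graph has an edge by Lemma~\ref{lem:torus}, so the common point lies in $Q$. After a twist of the linearization, this point is $0$. Roots are primitive in $Q$, so $\LL$ now has a nonzero invariant section on each punctured axis.

Some power of $\LL$ descends to $\PP(N)$, with weight $0$ at every fixed point. It has degree $0$ on $T$-stable curves, and hence on all curves, by the degeneration used in Lemma~\ref{lem:torus}. The variety $\PP(N)$ is normal, and it is unirational by \eqref{eq:chart}. So its $\Pic^0$ vanishes, and numerically trivial line bundles on it are torsion. Therefore some $\LL^k$ has a nowhere vanishing invariant section $\sigma$ on $N^\circ$.

Let $\beta$ be extreme in the support of $N$, and let $N_\beta$ be the affine open set where $\xi_\beta\ne0$. The invariant section of $\LL$ on the punctured axis extends to an invariant section $\tau$ on $N_\beta$. Every orbit closure in $N_\beta$ contains that axis, so the invariant function $\tau^k/\sigma$ is a nonzero constant. Thus $\tau$ has neither zeros nor poles on $N^\circ$. This contradicts the nontriviality of $\LL$.
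\end{proof}

\subsection{Sums of sets of roots}

A \emph{simplex} is a set of at least two vectors whose pairwise differences are roots.

\begin{lemma}\label{lem:sum}
Suppose that $I_1+\dots+I_r\subset\Phi^+$, where $r\ge2$ and all $|I_k|\ge2$. Then differences taken in distinct factors are orthogonal. In particular each element of the sum is uniquely written as $a_1+\dots+a_r$. Moreover, either $r=2$ and some factor is a simplex, or $r=3$ and all factors are simplices.
\end{lemma}

\begin{proof}
Orthogonality follows from the identity
\[
|a+b|^2+|a'+b'|^2-|a+b'|^2-|a'+b|^2=2(a-a',b-b').
\]
Choose $a_k\ne a_k'$ in each factor. Then $\sum|a_k-a_k'|^2$ is the squared distance between two positive roots, so it is at most $6$. Each term equals $2$ if $a_k-a'_k$ is a root, and is at least $4$ otherwise.
\end{proof}

The differences in a simplex $I$ form a root system of type $A$. Let $G_I$ be the subgroup generated by its root subgroups, and let $W_I$ be its Weyl group. If $I+b\subset\Phi$, then
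\begin{equation}\label{eq:pair}
(a+b,a-a')=1,\qquad (a+b,a'-a'')=0
\end{equation}
for distinct elements $a,a',a''$ of $I$. So $G_I$ acts on the span of the axes in $I+b$ as its special linear group. Up to isomorphism this module does not depend on $b$, and we denote it by $\C^I$.

Now suppose that $\Phi(x,w)=I_1+\dots+I_r$ as in Lemma~\ref{lem:sum}. Number the factors so that $I_1,\dots,I_{r-1}$ are simplices. A \emph{$k$-fibre} is a subset of $\Phi(x,w)$ obtained by fixing all coordinates but the $k$th. The groups $G_{I_1},\dots,G_{I_{r-1}}$ commute, and the span of the axes is $\C^{I_1}\otimes\dots\otimes\C^{I_{r-1}}\otimes V$, where $V$ is the span of the axes of one $r$-fibre. We say that $N(x,w)$ is \emph{Segre} for this decomposition if
\[
N(x,w)=G_{I_1}\cdots G_{I_{r-1}}F=\{u_1\otimes\dots\otimes u_{r-1}\otimes y:\ u_k\in\C^{I_k},\ y\in F\}
\]
for a closed irreducible $T$-stable set $F\subset V$.

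Such an $F$ is a cone, because by \eqref{eq:pair} a coroot acts on $V$ by nontrivial scalars. If $I_r$ is also a simplex, an $r$-fibre is linearly independent, so $F=V$ by Lemma~\ref{lem:torus}. In that case $N(x,w)$ is the set of all pure tensors, and the numbering does not matter.

\begin{lemma}\label{lem:fibres}
If $N(x,w)$ is Segre, then every edge of $\Gamma(x,w)$ lies in a fibre, and every fibre is connected.
\end{lemma}

\begin{proof}
The support of a pure tensor is a product set. For a two-dimensional orbit it has at most three elements, so it lies in a fibre. The span of the axes of a fibre meets $N(x,w)$ in an irreducible set, to which Lemma~\ref{lem:torus}(iii) applies.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:key}
Let $(L_\beta)$ be a nontrivial web on $\Gamma(x,w)$. Then $N(x,w)$ is Segre for some decomposition $\Phi(x,w)=I_1+\dots+I_r$. Moreover, there are distinct rationals $\theta_1,\dots,\theta_r$ and a point $o$ such that, for every vertex $\beta=a_1+\dots+a_r$, the line $L_\beta$ passes through
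\begin{equation}\label{eq:mu}
\mu(\beta)=o+\theta_1a_1+\dots+\theta_ra_r.
\end{equation}
\end{prop}

In this situation, all lines of the $k$-fibre through $\beta$ pass through the point
\begin{equation}\label{eq:meet}
\mu(\beta)-\theta_k\beta .
\end{equation}
By Lemma~\ref{lem:fibres}, each line therefore meets the lines of its neighbours in exactly $r\ge2$ distinct points.

\subsection{Proof of the theorems}

The Schubert divisors generate the class group of $X_w$. So the non-Cartier locus of any Weil divisor is closed and $B$-stable. Also, the coordinate ring of a slice is normal and positively graded. Hence its units are constant, its Picard group vanishes, and its class group equals the local class group at $0$.

\begin{proof}[Proof of Theorem~\ref{thm:segre}]
Assume (a). We may take the divisor to be $B$-stable. Through \eqref{eq:chart} it gives a divisor on $N=N(x,w)$ that is Cartier everywhere except at $0$. By normality $\dim N\ge2$, and Proposition~\ref{prop:web} gives a nontrivial web.

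Assume (b), and translate $I$ and $J$ so that they lie in $Q$. Let $L_{a+b}$ be the line through $a$ and $-b$. Every edge or triangle lies in a fibre, so this is a web. It is nontrivial because $L_{a+b}\cap L_{a+b'}=\{a\}$ depends on $a$.

In both cases Proposition~\ref{prop:key} gives (c), and Lemma~\ref{lem:fibres} gives (b).

Assume (c). Then $\Pic N^\circ=\Pic(\PP^m\times Y)/\Z\,\OO(1,1)$, in which $\OO(1,0)$ has infinite order. So $N$ has a divisor that is Cartier away from $0$, and none of whose nonzero multiples is Cartier at $0$. Transport it by \eqref{eq:chart} and take its closure. This proves (a).

For the last assertion, take the $Y$ given by Proposition~\ref{prop:key}. Its irreducible $T$-stable curves are coordinate lines. Suppose that a line bundle $\mathcal M$ on $Y$ is not numerically proportional to $\OO(1)$. By connectedness, it has different degrees on two such lines through a common fixed point. Choose an integer $k$ different from both degrees, and consider the web of $\OO(k)\boxtimes\mathcal M$. Let $\lambda_\beta\in L_\beta$ be the weight of this bundle at the fixed point $\beta$. Along an edge of degree $\theta$ we have $\lambda_\beta-\lambda_\gamma=\theta(\beta-\gamma)$, up to a global sign, so the two lines meet at $\lambda_\beta-\theta\beta$. Hence some line meets its neighbours in three distinct points. Proposition~\ref{prop:key} then holds with $r=3$, and all three factors are simplices.
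\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence of (2) and (3) is immediate from Theorem~\ref{thm:segre}. The proof above also shows that, when (3) fails, the local class group at $v$ has positive rank. So it suffices to check that this rank is always $c(v,w)-d(v,w)$.

The class group of $N(v,w)$ is generated by the prime divisors $N(v,u)$, where $u$ is a coatom of $[v,w]$. The relations are the divisors of the units on their complement, which is the open Richardson variety of $[v,w]$. Its coordinate ring is a cluster algebra \cite{CGGLSS} with $d(v,w)$ frozen variables \cite[Prop.~5.1]{BGL}. The units of a cluster algebra are the scalar multiples of Laurent monomials in the frozen variables \cite{GLS}. So the relations have rank $d(v,w)$.
\end{proof}

\section{Decomposing slices}\label{sec:decomp}

We prove Proposition~\ref{prop:key} by induction on $\ell(w)$. Fix a nontrivial web on $\Gamma(x,w)$. Choose a simple reflection $s=s_\alpha$ with $w'=ws<w$, and let $P=B\cup BsB$. The variety $X_w$ is a union of fibres of $G/B\to G/P$. Thus $y\le w$ if and only if $ys\le w$, and in that case the smaller of $y$ and $ys$ is at most $w'$.

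\subsection{Two reductions}\label{sec:red}

Let $x^-<x^+$ be the elements $x$ and $xs$, and put $\delta=x^-\alpha\in\Phi^+$. By Lemma~\ref{lem:edges}(ii), the graph $\Gamma(x^-,w)$ is obtained from $\Gamma(x^+,w)$ by adding the vertex $\delta$ and joining it to all the others.

Suppose that $x=x^-$. Each edge of the connected graph $\Gamma(x^+,w)$ forms a triangle with $\delta$. So all the lines meet $L_\delta$ at the same point, which is excluded. Hence $xs<x$. It follows that $\Gamma(xs,w')$, with $\delta$ deleted if it is present, is a subgraph of $\Gamma(x,w)$. Moreover
\begin{equation}\label{eq:cover}
\Phi(x,w)\subset\Phi(x,w')\cup\Phi(xs,w').
\end{equation}

Suppose next that $x\not\le w'$. Then $\Phi(x,w')$ is empty and $\delta\notin\Phi(xs,w')$. So $\Gamma(xs,w')$ is a spanning subgraph of $\Gamma(x,w)$, and our lines form a nontrivial web on it. By induction $N(xs,w')$ is Segre. It lies in the span of its axes, hence in $\n_x$, hence in $N(x,w)$. The two slices have the same dimension, so they are equal and we are done.

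From now on $xs<x\le w'$. We write $N=N(x,w)$ and $Z=N(x,w')$. Then $\dim N=\dim Z+1$. Also $Z\ne\{0\}$, because $s$ is a descent of $x$ but not of $w'$.

\subsection{Sweeping a slice}

Put $\Psi=x(\Phi^+\setminus\{\alpha\})$. This set is stable under $s_\delta$, and contains every root that is a sum of two of its elements. It contains neither $\pm\delta$ nor a pair of opposite roots. Its positive part is $\Phi_x$.

Let $\h$ be the span of the axes in $\Psi$, and let $H=\exp\h$. Each $h\in H$ lies in $(H\cap U)\exp(p(h))$ for a unique $p(h)\in\n_x$. Fix a nonzero $e\in\g_\delta$. The element $\exp(te)\in U$ fixes $xP$. It acts on $\h$ by $\xi\mapsto\xi+t[e,\xi]$, since $|(\beta,\delta)|\le1$ for $\beta\in\Psi$.

\begin{lemma}\label{lem:sweep}
The slice $N$ is the closure of $\{p(\exp(\xi+t[e,\xi])):\xi\in Z,\ t\in\C\}$.
\end{lemma}

\begin{proof}
The varieties $X_w$ and $X_{w'}$ have the same image in $G/P$. The map $h\mapsto hxP$ identifies $H$ with an open set of $G/P$, in which this image is $(H\cap U)\exp N$. By \eqref{eq:chart}, the set $(H\cap U)U_\delta\exp(Z)xB$ is dense in $X_{w'}$. Project it to $G/P$ and apply $p$.
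\end{proof}

The map $p\circ\exp$ is not linear in general. The next lemma will allow us to compute it.

\begin{lemma}\label{lem:abelian}
Let $I$ be a simplex and $a\in I$. The axes $a+b$, for all $b$ such that $I+b\subset\Psi$, span an abelian subalgebra.
\end{lemma}

\begin{proof}
Let $a'\in I\setminus\{a\}$. By \eqref{eq:pair}, the sum $(a+b)+(a+b')$ has product $2$ with $a-a'$. If this sum is a root, it equals $a-a'$. Then $a'+b$ and $a+b'$ are opposite roots in $\Psi$, which is impossible.
\end{proof}

Say that $\beta\in\Phi(x,w')$ \emph{moves} if $\beta'=\beta-\delta$ is a positive root. If $\beta$ does not move, then $[e,\g_{-\beta}]\subset\uu$. In that case we also have $s_\beta x\alpha=-s_\beta\delta<0$, so that $\beta\in\Phi(xs,w')$.

\begin{lemma}\label{lem:move}
Suppose that $\beta$ moves. Then $\beta'$ is a vertex of $\Gamma(x,w)$ joined to $\beta$. Let $\gamma$ be a neighbour of $\beta$ in $\Gamma(x,w')$.
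\begin{itemize}
\item[(i)] If $\gamma$ does not move, then $\gamma$ equals $\beta'$ or is joined to it in $\Gamma(x,w)$.
\item[(ii)] If $\gamma$ moves, then $\gamma'$ is joined to $\beta'$, and $\beta,\gamma,\delta$ are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi\in\g_{-\beta}$ and $\eta\in\g_{-\gamma}$. The points $\exp(\xi+t[e,\xi])xB$ lie in $X_w$, which gives the first claim. By Lemma~\ref{lem:edges}, $X_{w'}$ contains $\exp(\eta)\exp(\xi)xB$ for all $\xi$ and $\eta$, or the same with the factors reversed.

If $(\gamma,\delta)\le0$, then $[e,\eta]=0$. Replace $\xi$ by $\xi/t$, act by $\exp(te)$ and let $t\to\infty$. This replaces $\xi$ by $[e,\xi]$, and proves (i) in this case.

Now let $(\gamma,\delta)=1$. If $\beta+\gamma$ were a root, or if $\beta,\gamma,\delta$ were dependent, we would have $\delta=\beta+\gamma\in\Psi$. So the three roots are independent and the two factors commute. If $\gamma$ does not move, the same operation gives
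\[
\exp(t[e,\eta])\exp(\eta)\exp(\xi/t+[e,\xi])xB\in X_w.
\]
The first factor lies in $U$. Dropping it and letting $t\to\infty$ proves (i). If $\gamma$ moves, divide both $\xi$ and $\eta$ by $t$ to obtain (ii).
\end{proof}

Restrict the web to $\Gamma(x,w')$. If the restriction is nontrivial, then by induction $Z$ is Segre for a decomposition $\Phi(x,w')=I_1+\dots+I_r$, and \eqref{eq:mu} holds. If it is trivial, we put $r=1$, $I_1=\Phi(x,w')$ and $\theta_1=0$, and let $o$ be a common point. Then \eqref{eq:mu} and \eqref{eq:meet} still hold.

For a moving root $\beta$, write the point $L_\beta\cap L_{\beta'}$ as $\mu(\beta)-\theta(\beta)\beta$. Then
\begin{equation}\label{eq:new}
\mu(\beta)-\theta(\beta)\delta\in L_{\beta'}.
\end{equation}

\begin{lemma}\label{lem:theta}
Let $\{\beta,\gamma\}$ be an edge of $\Gamma(x,w')$ in a $k$-fibre, and suppose that $\beta$ moves. If $\gamma$ does not move, then $\theta(\beta)=\theta_k$. If $\gamma$ moves, then $\theta(\beta)=\theta(\gamma)$.
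\end{lemma}

\begin{proof}
In the first case $L_\beta$, $L_{\beta'}$ and $L_\gamma$ are concurrent by Lemma~\ref{lem:move}, and we apply \eqref{eq:meet}. In the second case $L_{\beta'}$ meets $L_{\gamma'}$. Measuring from the point $L_\beta\cap L_\gamma$, we get
\[
(\theta_k-\theta(\beta))\beta+t_1(\beta-\delta)=(\theta_k-\theta(\gamma))\gamma+t_2(\gamma-\delta)
\]
for some $t_1,t_2$. Independence gives $t_1=t_2$, and then $\theta(\beta)=\theta(\gamma)$.
\end{proof}

\subsection{The four cases}

We distinguish cases according to which roots move.

\medskip\noindent$\bullet$ \emph{First case: every root moves.}
By Lemma~\ref{lem:torus}(i), each root in the support of $Z$ is a positive combination of elements of $\Phi(x,w')$. Its product with $\delta$ is therefore positive, hence equal to $1$. By Lemma~\ref{lem:torus}(ii), the support is exactly $\Phi(x,w')$. So $\xi+t[e,\xi]\in\n_x$ for all $\xi\in Z$. Lemma~\ref{lem:sweep} gives
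\[
N=\{u\otimes\xi: u\in\C^{I_0},\ \xi\in Z\},\qquad I_0=\{0,-\delta\}.
\]
The set $\Phi(x,w')$ has at least two elements, since otherwise the web would consist of two intersecting lines. By Lemma~\ref{lem:theta} and connectedness, $\theta(\beta)$ is a constant $\theta_0$. Thus $N$ is Segre for $I_0+I_1+\dots+I_r$, and \eqref{eq:new} gives \eqref{eq:mu}.

It may happen that $\theta_0=\theta_k$ for some $k\ge1$. Then $r\ge2$, as the web is nontrivial. By Lemma~\ref{lem:sum} there are three factors in all, and they are simplices. We merge $I_0$ and $I_k$ into the single factor $I_0+I_k$, and $N$ remains Segre.

\medskip\noindent$\bullet$ \emph{Second case: $r=1$ and some root $\gamma_0$ does not move.}
We show that this is impossible. By Lemma~\ref{lem:theta} and connectedness, $\theta(\beta)=0$ for every moving $\beta$. So all the lines $L_{\beta'}$ pass through $o$.

Let $\gamma$ be a neighbour of $\delta$ in $\Gamma(xs,w')$. By the definition of edges, either $s_\gamma x\le w'$, or $(\gamma,\delta)=-1$ and $s_{\gamma+\delta}x\le w'$. So either $\gamma\in\Phi(x,w')$, or $\gamma=\beta'$ for a moving root $\beta$. In both cases $o\in L_\gamma$.

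Hence, on setting $L_\delta=o+\Q\delta$, we get a web on $\Gamma(xs,w')$ in which $L_\delta$ meets its neighbours only at $o$. By induction and the observation following \eqref{eq:meet}, this web is trivial. Its common point lies on $L_\delta$ and $L_{\gamma_0}$, so it is $o$. By \eqref{eq:cover}, all the original lines pass through $o$, a contradiction.

\medskip\noindent$\bullet$ \emph{Third case: $r\ge2$, and some but not all roots move.}
Consider a connected component $C$ of the set of moving roots. By Lemma~\ref{lem:theta}, $\theta$ is constant on $C$. An edge leaving $C$ within a $k$-fibre forces this constant to be $\theta_k$. Such an edge exists, and the $\theta_l$ are distinct. So $C$ is a union of $l$-fibres for every $l\ne k$. Two components with different values of $k$ would intersect.

Thus there are an index $k$ and a set $M\subset I_k$ such that $\beta$ moves exactly when $a_k\in M$, and then $\theta(\beta)=\theta_k$. In particular, $\delta$ is orthogonal to all differences in the other factors. Put $I_k'=I_k\cup(M-\delta)$. By \eqref{eq:new}, formula \eqref{eq:mu} persists when $I_k$ is replaced by $I_k'$. It remains to see that $N$ is Segre for the enlarged sum.

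Suppose first that all other factors are simplices, so that we may take $k=r$. Then $Z=G'F$, where $G'=G_{I_1}\cdots G_{I_{r-1}}$ fixes $e$. For $\xi\in F$, write $[e,\xi]=\eta_++\eta_-$ with $\eta_+\in\uu$ and $\eta_-\in\n_x$. Whether a root moves depends only on $a_r$, so $G'\eta_+\subset\uu$ and $G'\eta_-\subset\n_x$. By Lemma~\ref{lem:abelian}, the elements $\xi,\eta_+,\eta_-$ commute. Hence
\[
p\bigl(\exp(g(\xi+t[e,\xi]))\bigr)=g(\xi+t\eta_-)\qquad(g\in G'),
\]
and $N$ is Segre by Lemma~\ref{lem:sweep}.

Otherwise $r=2$, $k=1$, and $I_2$ is not a simplex. Since $I_1'+I_2\subset\Phi^+$, Lemma~\ref{lem:sum} shows that $I_1'$ is a simplex. Now $\delta$ is a root of $G_{I_1'}$, so Lemma~\ref{lem:sweep} gives $N\subset G_{I_1'}F$. By \eqref{eq:pair}, $M$ has only one element. So the irreducible variety $G_{I_1'}F$ has dimension at most $\dim Z+1$, and it equals $N$.

\medskip\noindent$\bullet$ \emph{Fourth case: $r\ge2$ and no root moves.}
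Here $[e,\xi]\in\uu$ for all $\xi\in Z$. Put $\varphi(\xi)=[[e,\xi],\xi]$. If $\varphi$ vanished on $Z$, Lemma~\ref{lem:sweep} would give $N=Z$. So it does not vanish.

Suppose that all factors are simplices. Each nonzero $\xi\in Z$ is then conjugate to a root vector, so $\varphi(\xi)\in(\ad\xi)^2\g=\C\xi$. As $[e,\xi]$ is nilpotent, this forces $\varphi(\xi)=0$. Hence $r=2$, the factor $I=I_1$ is a simplex, and $J=I_2$ is not. We proceed in three steps.

\smallskip\noindent\emph{Step 1: there is $a\in I$ with $(\delta,a-a')=1$ for all $a'\in I\setminus\{a\}$.}
The root $\delta$ is not a root of $G_I$, since otherwise some root would move. So the $G_I$-module generated by $e$ is the sum of the $\g_{\varepsilon}$ with $\varepsilon\in W_I\delta$.

Fix any $a\in I$. Every element of $Z$ is $G_I$-conjugate to one supported on $a+J$. As $\varphi$ does not vanish on $Z$, there are $\varepsilon\in W_I\delta$ and $b_1,b_2\in J$ such that $(a+b_1)+(a+b_2)-\varepsilon$ is a root or zero. Its product with $a-a'$ is $2-(\varepsilon,a-a')$. If $(\varepsilon,a-a')\le0$, it must be the root $a-a'$, so $\varepsilon=(a'+b_1)+(a+b_2)$. Since $I+J$ is $W_I$-stable, $\delta$ would then be a sum of two elements of $\Psi$, which is false. So $(\varepsilon,a-a')=1$ for all $a'\ne a$. Applying an element of $W_I$ proves the claim.

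\smallskip\noindent\emph{Step 2: computing the sweep.}
Take $a$ as in Step 1, and write $Z=G_IF$ with $F$ supported on $a+J$. Let $\mathfrak a$ be the abelian subalgebra of Lemma~\ref{lem:abelian}. Each of its axes satisfies $(a+b,\delta)=(a'+b,\delta)+1\in\{0,1\}$.

Let $\xi\in F$ and $\eta=[e,\xi]$. The roots in the support of $\eta$ lie in $\Psi$, are orthogonal to the roots of $G_I$, and have product $-1$ with $\delta$. It follows that $G_I$ fixes $\eta$, that $\ad\eta$ preserves $\mathfrak a$, and that $(\ad\eta)^2\mathfrak a=0$. The Campbell--Hausdorff formula gives
\[
\exp(\xi+t\eta)=\exp(t\eta)\exp\bigl(\xi-\tfrac t2\varphi(\xi)\bigr).
\]
Conjugate this identity by the group $R$ generated by the $U_{a-a'}$. This group fixes $\eta$, and it fixes $e$ by Step~1. Also $RF$ is dense in $Z$.

Let $F'\subset\mathfrak a$ be the closure of $\{\xi+t\varphi(\xi):\xi\in F,\ t\in\C\}$. It is irreducible and $T$-stable, and $RF'$ is dense in $G_IF'$. Since $\exp(t\eta)\in H\cap U$, Lemma~\ref{lem:sweep} yields
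\begin{equation}\label{eq:Fprime}
N=\overline{\{p(\exp(u\otimes y)):u\in\C^I,\ y\in F'\}}.
\end{equation}
In particular, all the points $\exp(u\otimes y)xB$ lie in $X_w$.

\smallskip\noindent\emph{Step 3: the new roots.}
Let $a+b^*$ be in the support of $F'$, with $b^*\notin J$. It lies in the support of $\varphi(F)$. So it is orthogonal to $\delta$, and
\[
\lambda:=(a+b^*)+\delta=(a+b_1)+(a+b_2)
\]
for some $b_1,b_2\in J$. These are distinct because $|\lambda|^2=4$. We have $(a+b,\lambda)\le2$ for all $b\in J$, with equality for both terms of any such expression of $\lambda$.

Let $F_\lambda\subset F$ be the projection of $F$ onto the face where equality holds. It is irreducible, it contains the axes $a+b_1$ and $a+b_2$, and $\varphi$ does not vanish on it. A root in the support of $\varphi(F_\lambda)$ has product $2$ with $\lambda$ and $0$ with $\delta$, so it equals $a+b^*$. Hence $F'$ contains $F_\lambda+\g_{-(a+b^*)}$. It follows that, for $i=1,2$,
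\begin{equation}\label{eq:two}
\exp(u\otimes y^*)\exp(u\otimes y)\,xB\in X_w
\qquad(u\in\C^I,\ y^*\in\g_{-(a+b^*)},\ y\in\g_{-(a+b_i)}).
\end{equation}

We claim that all roots of $I+b^*$ have the same sign. Suppose that $a'+b^*$ is positive and $a''+b^*$ is negative. In \eqref{eq:two}, take $u$ supported on $a'$ and $a''$. The two components of $u\otimes y^*$ commute, and we may drop the one that lies in $\uu$. Taking closures, we find
\[
U_{-(a'+b^*)}U_{-(a'+b_i)}U_{-(a''+b_i)}\,xB\subset X_w .
\]
So these three roots form a triangle of $\Gamma(x,w)$. By \eqref{eq:meet}, the line $L_{a'+b^*}$ contains $o+(\theta_2-\theta_1)b_i$ for $i=1,2$. Then $a'+b^*$ is parallel to $b_1-b_2$. This is absurd, as their products with $a'-a''$ are $1$ and $0$. The claim follows.

Suppose that $I+b^*$ is positive, and let $a'\in I$. By \eqref{eq:two}, $L_{a'+b^*}$ meets both $L_{a'+b_1}$ and $L_{a'+b_2}$. These two lines pass through $o+(\theta_1-\theta_2)a'$. The three directions are distinct points of a sphere, and by \eqref{eq:pair} they lie in an affine hyperplane missing $0$. So they are independent, and $L_{a'+b^*}$ passes through the same point. This is \eqref{eq:mu} for the root $a'+b^*$.

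\smallskip
To conclude, let $J'$ consist of $J$ and of all $b^*$ as above with $I+b^*$ positive. For $y\in F'$, let $y_-$ be its projection onto the axes in $a+J'$. By the claim, $u\otimes(y-y_-)$ lies in $\uu$. By Lemma~\ref{lem:abelian}, it commutes with $u\otimes y_-$. Hence $p(\exp(u\otimes y))=u\otimes y_-$. By \eqref{eq:Fprime}, $N$ is Segre for $I+J'$. This completes the proof of Proposition~\ref{prop:key}. \qed

\section{Final remarks and open questions}\label{sec:final}

\subsection{Type $A$}

Here the second factor is always a projective space.

\begin{prop}
Let $W=\mathcal S_n$, and suppose that $\Gamma(x,w)$ is a grid. Then $N(x,w)$ is the variety of matrices of rank at most one, of some size at least $2\times2$.
\end{prop}

\begin{proof}
Write $\Phi(x,w)=I+J$ and $N(x,w)=G_IF$, where $I$ is a simplex and $F$ has support $a+J$. Let $a'\in I\setminus\{a\}$ and $a-a'=\epsilon_i-\epsilon_j$. By \eqref{eq:pair}, each root of $a+J$ has the form $\epsilon_i-\epsilon_k$ or $\epsilon_k-\epsilon_j$ with $k\ne i,j$. If both occurred for the same $k$, then $I+J$ would contain $\pm(\epsilon_i-\epsilon_k)$. So $a+J$ is linearly independent, and $F$ is a linear space by Lemma~\ref{lem:torus}.
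\end{proof}

This singularity is isolated, so $X_x$ is a component of the singular locus of $X_w$. Together with Theorem~\ref{thm:segre}, this gives Dou's type $A$ theorem \cite{Dou}.

In particular, $X_w$ is factorial as soon as it is factorial at the generic points of its singular locus. As recalled in \cite{BB}, the results of Cortez \cite{Cor} and Manivel \cite{Man} identify the latter property with the avoidance of $1324$ and $21\bar354$ by $w_0w$. We thus recover the pattern criterion of \cite{BB}.

\subsection{Type $D$}

Three factors do occur. In $D_4$, let $s_2$ be the central generator, and take $x=s_1s_3s_4$ and $w=xs_2x$. The slice is the orbit of $\g_{-\alpha_2}$ under the Levi subgroup of $s_1,s_3,s_4$. This is the cone over $\PP^1\times\PP^1\times\PP^1$.

The factor $Y$ may also be singular, and then the singular locus can fail to reveal the obstruction. Dou's examples show this for the Gorenstein property. Their generic singularity is a threefold node, which is not factorial, so they do not decide the same question for factoriality.

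\begin{prop}
In type $D_n$ with $n\ge6$, there is a Schubert variety that is not factorial, although its singular locus is irreducible and it is factorial at the generic point of that locus.
\end{prop}

\begin{proof}
Let $E_2\subset E_3$ be the $B$-stable isotropic subspaces of $\C^{2n}$ of dimensions $2$ and $3$. Let $X$ be the variety of isotropic planes that lie in $E_3^\perp$ and meet $E_2$ nontrivially. Write $E_3^\perp=E_2\oplus K$. The quadratic form on $K$ has rank $2n-6$ and a one-dimensional radical.

Near $E_2$, the points of $X$ are the graphs of the maps $E_2\to K$ of rank at most one with isotropic image. They form the cone over $\PP^1\times Y$, where $Y\subset\PP(K)$ is the quadric. This quadric has a single singular point, near which it is a nondegenerate affine quadric cone in $2n-6\ge5$ variables. By the Klein--Nagata theorem, $Y$ is factorial. So the cone over $\PP^1\times Y$ is singular along a plane, and it is factorial everywhere except at its vertex.

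Every component of a closed $B$-stable set of isotropic planes contains $E_2$. Hence $X$ is a Schubert variety, and its singular and non-factorial loci are determined by this chart. The preimage of $X$ in $G/B$ has the required properties.
\end{proof}

\subsection{Open problems}

\subsubsection{Other root systems}
Both theorems fail without the simply laced hypothesis. In type $B_2$, the Schubert surface in the three-dimensional quadric is a cone over a conic. Its local class group is $\Z/2$, so (1) holds and (2) fails, and the slice is too small to be a Segre cone. We do not know the correct replacement for Theorem~\ref{thm:segre} in types $B$, $C$ and $F_4$. The torsion classes are handled by \cite{Dou}.

\subsubsection{Graphs and enumeration}
The definition of a grid uses the addition of roots. Is it enough to require that $\Gamma(x,w)$ be a nontrivial Cartesian product of graphs? Which varieties $Y$ occur in Theorem~\ref{thm:segre}? Finally, the generating function of factorial Schubert varieties is algebraic in type $A$ \cite{BB}. Is it also algebraic in type $D$?

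\end{document}
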